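\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the bounds for lines and $1$-separated sets\\ in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K\subset\E^n$ be a $1$-separated set whose diameter is at most $R-1$. Currier, Mody, Xie and Zhang proved that if $|K|>(6.79+o(1))^n\log R$, then some red/blue coloring of $\E^n$ has no red pair at distance $1$ and no blue congruent copy of $K$. For locally sparse $K$ they obtained the base $5$. We give a short and elementary proof of their theorem, in which the color of a point is decided by the first of a sequence of random balls to cover it. The proof uses a comparison of volumes, an induction and a union bound. It gives the base $4$ with no sparseness assumption, and one further paragraph lowers this to $3$. It also recovers their result on lines in the plane, with $1400$ points in place of $6330$.
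\end{abstract}

\section{Introduction}

Write $\E^n$ for $\mathbb{R}^n$ with the Euclidean distance. A set is \emph{$1$-separated} if no two of its points are closer than $1$, and $\ell_m$ stands for $m$ collinear points with unit gaps. Given $K\subset\E^n$, the notation $\E^n\to(\ell_2,K)$ means that every red/blue coloring of $\E^n$ has a red congruent copy of $\ell_2$ or a blue congruent copy of $K$. Its negation is written $\E^n\not\to(\ell_2,K)$.

The problem of deciding which $K$ satisfy $\E^n\to(\ell_2,K)$ goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{E73,E75}. Here are some of the known results.

\begin{itemize}
\item $\E^2\to(\ell_2,K)$ holds for all four-point sets $K$ (Juh\'asz \cite{J79}), but fails for a certain eight-point set (Csizmadia and T\'oth \cite{CT94}).
\item $\E^2\to(\ell_2,\ell_5)$ (Tsaturian \cite{T17}), recently strengthened to $\E^2\to(\ell_2,\ell_7)$ (Hoff, Hu and Liu \cite{HHL}).
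\item $\E^n\to(\ell_2,K)$ whenever $|K|$ is less than the chromatic number $\chi(\E^n)$ of the unit distance graph (Szlam \cite{S01}). This number is exponential in $n$ (Frankl and Wilson \cite{FW81}).
\item $\E^n\not\to(\ell_2,K)$ whenever $R>2$ and $K$ is $1$-separated, has diameter at most $R-1$ and has more than $10^{4n}\log_2R$ points (Conlon and Fox \cite{CF19}).
\end{itemize}

Currier, Mody, Xie and Zhang \cite[Theorem 1.1]{CMXZ} greatly improved the last of these. Their main theorem reaches the same conclusion as soon as
\begin{equation}\label{eq:CMXZ}
|K|\ge Cn^6\max\{5^n,C_K\}\log R,
\end{equation}
where $C$ is an absolute constant and $C_K$ bounds the number of other points of $K$ at distance less than $5$ from a point of $K$. The Kabatyanskii--Levenshtein bound for spherical codes then shows that $|K|>(6.79+o(1))^n\log R$ is always enough. The purpose of this note is to give a simple proof of their theorem, in the following stronger form.

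\begin{theorem}\label{thm:main}
Let $n\ge1$ and $R>2$, and let $K\subset\E^n$ be $1$-separated with diameter at most $R-1$. If $|K|\ge100\,n^34^n\log R$, then $\E^n\not\to(\ell_2,K)$.
\end{theorem}

Condition \eqref{eq:CMXZ} with $C=100$ implies this hypothesis, for every $n$ and every value of $C_K$. In Section \ref{sec:three}, on which nothing else depends, we show that $4^n$ can be replaced by $3^n$. In particular, $\E^n\not\to(\ell_2,\ell_m)$ for $m>(3+o(1))^n$. By Szlam's result, a base smaller than $3$ would improve on the Larman--Rogers bound $\chi(\E^n)\le(3+o(1))^n$ \cite{LR72}. That bound was beaten only this year, by Hoffman \cite{H26}; see also Davies \cite{D26}.

For the plane, in response to a question of Erd\H{o}s and Graham \cite{EG80}, it is shown in \cite[Theorem 1.2]{CMXZ} that $\E^2\not\to(\ell_2,\ell_{6330})$. This takes a separate analysis of the hexagonal tiling. Here the planar case only requires putting numbers into the general lemmas.

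\begin{theorem}\label{thm:plane}
$\E^2\not\to(\ell_2,\ell_{1400})$.
\end{theorem}

We have not optimized this value, since a computer-assisted construction of Hu and Liu reaching $\ell_{42}$ is announced in \cite{HHL}.

As in \cite{CF19,CMXZ}, we color a torus at random and take a union bound over the copies of $K$. Those papers select Voronoi cells at random, discard the cells that conflict, and count the positions of $K$ by the Milnor--Thom theorem. To reach \eqref{eq:CMXZ}, the proof in \cite{CMXZ} also needs economical lattice coverings, a lower bound for the shortest lattice vector, a reduced basis, and Suen's correlation inequality. We avoid all of these tools, and the cells themselves, by making two changes. First, we place random balls \emph{one at a time} and give earlier balls priority. The probability that a copy of $K$ is blue can then be bounded by conditioning on the first ball that meets it. All that matters is how many points of $K$ a single ball can cover, which is why $C_K$ disappears. Second, we look for points that are red with a margin to spare, so the positions of $K$ can be counted by rounding coordinates.

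Both devices are familiar elsewhere. Assigning each point to the first random ball that covers it is the iterative ball partitioning of metric geometry \cite{CCGGP,CKR}; see \cite{N21} for an account. Combining a margin with a finite net is standard in covering arguments, and is used for $\chi(\E^n)$ in \cite{P20,D26}. Our contribution is to apply them to this problem by means of Lemma \ref{lem:prob}.

Section \ref{sec:prelim} sets up the torus and proves two counting lemmas. In Section \ref{sec:mains} we define and analyze the coloring, and we then deduce Theorem \ref{thm:plane} in Section \ref{sec:plane} and Theorem \ref{thm:main} in Section \ref{sec:general}. Throughout, copies are congruent copies and logarithms are natural.

\section{Preliminaries and Notation}\label{sec:prelim}

Fix $R>2$ and a nonempty $1$-separated set $K\subset\E^n$ of diameter at most $R-1$. After a translation we may assume that $0\in K$. Let $\T=\E^n/2R\mathbb{Z}^n$, let $\pi:\E^n\to\T$ be the projection, and let $d$ be the quotient metric on $\T$. We write $B_r(x)$ for the open ball in $\T$ with center $x$ and radius $r$, and $v_n$ for the volume of the unit ball of $\E^n$.

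Every nonzero vector of $2R\mathbb{Z}^n$ has length at least $2R$. Hence $\pi$ preserves all distances that are at most $R$, and
\[
\Vol(B_r(x))\le v_nr^n,\qquad\text{with equality if }r\le R.
\]
By a \emph{copy of $K$ in $\T$} we mean the projection of a copy of $K$ in $\E^n$. Each such set is isometric to $K$, and so is $1$-separated.

\subsection{A packing lemma}

We begin with the usual volume bound.

\begin{lemma}\label{lem:pack}
A ball $B_r(p)$ contains at most $(2r+1)^n$ points of any $1$-separated subset of $\T$.
\end{lemma}

\begin{proof}
The balls of radius $1/2$ about these points are disjoint and have volume $v_n2^{-n}$ each. They all lie in $B_{r+1/2}(p)$, whose volume is at most $v_n(r+1/2)^n$.
\end{proof}

\subsection{A net for the copies of $K$}

Call a family $\mathcal N$ of copies of $K$ in $\T$ an \emph{$\eps$-net} if, for every copy $K'$ of $K$ in $\T$, there is an $A\in\mathcal N$ each of whose points is at distance at most $\eps$ from a point of $K'$.

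\begin{lemma}\label{lem:net}
For every $\eps>0$ there is an $\eps$-net with at most $\lceil4nR/\eps\rceil^{n^2+n}$ members.
\end{lemma}

\begin{proof}
Each copy of $K$ in $\T$ has the form $\pi(UK+t)$, where $U$ is an orthogonal matrix and $t\in[0,2R]^n$. Put $M=\lceil4nR/\eps\rceil$. Cut the range $[-1,1]$ of each entry of $U$, and the range $[0,2R]$ of each entry of $t$, into $M$ equal intervals. This sorts the pairs $(U,t)$ into at most $M^{n^2+n}$ nonempty classes. If $(U,t)$ and $(U',t')$ are in the same class and $x\in K$, then by the Cauchy--Schwarz inequality and $\|x\|\le R$,
\[
\|(Ux+t)-(U'x+t')\|\le n\cdot\frac2M\cdot R+\sqrt n\cdot\frac{2R}M\le\frac{4nR}M\le\eps.
\]
So one copy from each class gives an $\eps$-net.
\end{proof}

\section{Proofs of main theorems}\label{sec:mains}

One coloring serves for both theorems. Let $p_1,p_2,\dots$ be independent, uniformly random points of $\T$. For $0\le\eps<1/2$, say that $x\in\T$ is \emph{$\eps$-red} if there is an index $i$ such that
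\[
d(x,p_i)<\tfrac12-\eps\qquad\text{and}\qquad d(x,p_j)\ge\tfrac32+\eps\quad\text{for all }j<i.
\]
Color the $0$-red points red and all other points blue. For every outcome, the coloring has two properties.

\begin{enumerate}
\item \emph{No two red points are at distance $1$.} Suppose that $x$ and $y$ are red, with indices $i\le j$ respectively, and that $d(x,y)=1$. Then $d(y,p_i)<3/2$, which rules out $i<j$. So $x$ and $y$ both lie in $B_{1/2}(p_i)$, and $d(x,y)<1$, a contradiction.
\item \emph{If $x$ is $\eps$-red and $d(x,y)\le\eps$, then $y$ is red.} This is the triangle inequality.
\end{enumerate}

From now on let $0<\eps<1/2$, and put
\[
a=\tfrac12-\eps,\qquad b=\tfrac32+\eps,\qquad\rho=(b/a)^n.
\]
Since $b<2<R$, balls in $\T$ of radii $b$ and $a$ have volume ratio $\rho$. A given point is therefore $\eps$-red with probability $1/\rho$. The next lemma extends this observation from points to separated sets, and is the heart of the proof.

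\begin{lemma}\label{lem:prob}
Let $A\subset\T$ be a finite $1$-separated set with at most $D$ points in every ball of radius $b$. Then the probability that $A$ has no $\eps$-red point is at most $e^{-|A|/(\rho+D)}$.
\end{lemma}

\begin{proof}
Put $\lambda=1/(\rho+D)$. We keep $D$ fixed and use induction on $|A|$, the case $A=\emptyset$ being trivial. For nonempty $A$, let $W=\bigcup_{x\in A}B_b(x)$, and let $\tau$ be the first index with $p_\tau\in W$. Then $\tau$ is almost surely finite, $p_\tau$ is uniform on $W$, and $p_{\tau+1},p_{\tau+2},\dots$ is again a sequence of independent uniform points of $\T$, independent of $p_\tau$. Let
\[
X=|A\cap B_b(p_\tau)|,\qquad Y=|A\cap B_a(p_\tau)|.
\]
We have $1\le X\le D$, and $Y\in\{0,1\}$ because $2a<1$. For $x\in A$, both $B_b(x)$ and $B_a(x)$ lie in $W$. So the expectations of $X$ and $Y$ satisfy
\begin{equation}\label{eq:ratio}
\Ex[X]=\frac{|A|\,v_nb^n}{\Vol(W)}=\rho\,\frac{|A|\,v_na^n}{\Vol(W)}=\rho\,\Ex[Y].
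\end{equation}

Condition on $p_\tau$. If $Y=1$, then the point of $A$ in $B_a(p_\tau)$ is $\eps$-red, with index $\tau$. If $Y=0$, consider the set $A'=A\setminus B_b(p_\tau)$, which has $|A|-X<|A|$ points. These points are at distance at least $b$ from all of $p_1,\dots,p_\tau$. Hence each of them is $\eps$-red exactly when it is $\eps$-red for the sequence $p_{\tau+1},p_{\tau+2},\dots$. By induction, the conditional probability that none of them is $\eps$-red is at most $e^{-\lambda(|A|-X)}$. Averaging over $p_\tau$ gives
\[
\mathbb{P}(A\text{ has no $\eps$-red point})\le e^{-\lambda|A|}\,\Ex\big[(1-Y)e^{\lambda X}\big].
\]
It remains to show that the last expectation is at most $1$. As $e^u\le1/(1-u)$ for $u<1$, and $X\le D$, we have
\[
1\le e^{\lambda X}\le\frac1{1-\lambda X}=1+\frac X{\rho+D-X}\le1+\frac X\rho.
\]
Thus $(1-Y)e^{\lambda X}\le e^{\lambda X}-Y\le1+X/\rho-Y$, and the right side has expectation $1$ by \eqref{eq:ratio}.
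\end{proof}

A union bound now gives a criterion from which both theorems follow.

\begin{lemma}\label{lem:crit}
Suppose that every copy of $K$ in $\T$ has at most $D$ points in every ball of radius $b$, and that
\[
|K|>(\rho+D)(n^2+n)\log\lceil4nR/\eps\rceil.
\]
Then $\E^n\not\to(\ell_2,K)$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the $\eps$-net from Lemma \ref{lem:net}. By Lemma \ref{lem:prob}, the probability that some member of $\mathcal N$ has no $\eps$-red point is at most $|\mathcal N|e^{-|K|/(\rho+D)}<1$. Fix an outcome in which every member has such a point. By property 2, every copy of $K$ in $\T$ then contains a red point.

Give each $x\in\E^n$ the color of $\pi(x)$. Then no copy of $K$ is blue. Since $\pi$ preserves the distance $1$, property 1 shows that no copy of $\ell_2$ is red.
\end{proof}

\subsection{Lines in the plane}\label{sec:plane}

To prove Theorem \ref{thm:plane}, take $n=2$, $K=\ell_{1400}$, $R=1400$ and $\eps=1/10$. Then $a=2/5$, $b=8/5$ and $\rho=16$. Among any five points of $K$ there are two at distance at least $4>2b$, so we may take $D=4$. Lemma \ref{lem:crit} applies, because
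\[
(16+4)\cdot6\cdot\log112000<120\cdot11.63<1400.
\]

\subsection{The general case}\label{sec:general}

To prove Theorem \ref{thm:main}, take $\eps=1/(10n)$. By Lemma \ref{lem:pack} we may take $D=(2b+1)^n$. Bernoulli's inequality gives $(1-\frac1{5n})^n\ge\frac45$, so
\[
\rho=3^n\,\frac{(1+\frac1{15n})^n}{(1-\frac1{5n})^n}\le\tfrac54e^{1/15}\,3^n\le2\cdot3^n,
\qquad
D=4^n\big(1+\tfrac1{20n}\big)^n\le2\cdot4^n.
\]
Since $R>2$, we also have $\lceil4nR/\eps\rceil\le41n^2R\le64^nR\le R^{7n}$. By Lemma \ref{lem:crit}, it therefore suffices that
\begin{equation}\label{eq:final}
|K|>14(\rho+D)\,n^3\log R.
\end{equation}
As $\rho+D\le4\cdot4^n$, this holds when $|K|\ge100\,n^34^n\log R$. Theorem \ref{thm:main} is proved.

\subsection{Lowering the base to $3$}\label{sec:three}

The base $4$ entered only through Lemma \ref{lem:pack}. We can do better by letting the small balls overlap, an idea due to Blichfeldt \cite{B29}.

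\begin{lemma}\label{lem:three}
A $1$-separated set $S\subset\E^n$ contained in a ball of radius $8/5$ has at most $4\cdot3^n$ points.
\end{lemma}

\begin{proof}
Take the center of the ball as the origin, and let $s=1/\sqrt3$. For $x\in S$, consider the half-ball
\[
H_x=\{x+y:\|y\|<s,\ \langle x,y\rangle\le0\},
\]
which is a full ball if $x=0$. It has volume at least $v_ns^n/2$. It lies within distance $3s$ of the origin, since $\|x+y\|^2\le\frac{64}{25}+\frac13<3=(3s)^2$. If a point $z$ belonged to $H_{x_1}$, $H_{x_2}$ and $H_{x_3}$ for distinct $x_1,x_2,x_3\in S$, we would have
\[
3\le\sum_{i<j}\|x_i-x_j\|^2=3\sum_i\|x_i-z\|^2-\Big\|\sum_i(x_i-z)\Big\|^2<9s^2=3.
\]
So every point is covered at most twice, and $|S|\,v_ns^n/2\le2v_n(3s)^n$.
\end{proof}

In Section \ref{sec:general} we have $b\le8/5$. A $1$-separated subset of a ball of radius $b$ in $\T$ lifts to a subset of a ball of radius $b$ in $\E^n$, and the lift is $1$-separated because $\pi$ does not increase distances. We may therefore take $D=4\cdot3^n$, so that $\rho+D\le6\cdot3^n$. By \eqref{eq:final}, Theorem \ref{thm:main} holds under the weaker hypothesis $|K|\ge100\,n^33^n\log R$.

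\end{document}
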